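\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}
\newcommand{\tI}{\tilde I}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Sharp LD for the Empirical Distribution in the BRW]{Sharp Large Deviations for the Empirical Distribution in the Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bar Z_n$ be the empirical distribution of a branching random walk with simple random walk steps, whose offspring number has an exponential moment and least possible value $b\ge2$. For a finite union of intervals $A$ and $p$ above its Gaussian measure, Louidor and Perkins found the leading order of $\log[-\log \P(\bar Z_n(\sqrt nA)\ge p)]$. We remove one logarithm. For every such $A$ and all but countably many $p$, we show that $-\log \P(\bar Z_n(\sqrt nA)\ge p)$ is asymptotic to $b^{t_n}$ times a continuous periodic factor, with $t_n$ explicit. We also determine $-\log\P(\bar Z_n(B)\ge p)$ up to constant factors with no exceptional values of $p$, uniformly in $n$ and in sets $B$ made of a bounded number of intervals, for any finitely supported lattice step. At this precision a strategy which splits the population can beat both shift and dilation.
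\end{abstract}

\maketitle

\section{Introduction and Results}
This paper concerns the probability that a branching random walk (BRW) places an atypical fraction of its particles in a given set. When branching is at least binary and steps are bounded, this probability is doubly exponentially small, and its second logarithm is known to leading order. We compute its first logarithm. We define the model in (\ref{sub:setup}) and review earlier work in (\ref{sub:known}). The results are stated in (\ref{sub:new}) and the ideas behind them are explained in (\ref{sub:idea}). Section~\ref{sec:proofs} contains the proofs.

\subsection{Setup}\label{sub:setup}
The process starts from one particle at the origin. In each generation every particle is replaced by a random number of children, distributed as $N$, and each child is displaced from its parent by a step distributed as $\xi$. All offspring numbers and steps are independent. The point measure $Z_n$ has a unit mass at each particle of generation $n$. Its total mass is $|Z_n|$, and $\bar Z_n=Z_n/|Z_n|$ is the \emph{empirical distribution}. Sums over $z\in Z_n$ are taken with multiplicity. We set
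\[
 \beta=\E N,\qquad b=\min\{k:\P(N=k)>0\}.
\]
We write $S_k=\xi_1+\dots+\xi_k$ for the underlying random walk and $\nu_k$ for its law. The standard Gaussian measure is $\nu$ and its distribution function is $\Phi$. Finally, $\cA$ is the algebra generated by the half-lines $(-\infty,x]$.

\subsection{Known Results}\label{sub:known}
For centered steps of unit variance, and under mild conditions on $N$, we have $\bar Z_n(\sqrt nA)\to\nu(A)$ almost surely for $A\in\cA$; see Kaplan~\cite{Kap} and Biggins~\cite{Big}. The first corrections were found by Chen~\cite{Chen} and by Gao and Liu~\cite{GL}. They involve the martingale limits
\begin{equation}\label{e:WMV}
 (W,M,V)=\lim_{k\to\infty}\beta^{-k}\sum_{z\in Z_k}(1,\ z,\ z^2-k).
\end{equation}

The large deviations were first studied by Louidor and Perkins~\cite{LP}. For non-empty $A\in\cA$ and $p\in(\nu(A),1)$, let
\begin{gather*}
 u(r,x)=u_A(r,x)=\nu\big((A-x)/\sqrt{1-r}\big),\qquad r\in[0,1),\ x\in\R,\\
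 \tI=\inf\{|x|:u(0,x)\ge p\},\qquad \tJ=\inf\{r:\sup_xu(r,x)\ge p\}.
\end{gather*}
For simple random walk steps and non-deterministic $N\ge2$ with an exponential moment, they proved that
\begin{equation}\label{e:LP}
 \log_b\big[-\log\P(\bar Z_n(\sqrt nA)\ge p)\big]\sim
 \begin{cases}\tI\sqrt n&\text{if }\tI<\infty,\\ \tJ n&\text{otherwise,}\end{cases}
\end{equation}
at continuity points $p$ of the relevant rate function. This proviso is absent from the 2012 preprint, but it cannot be dropped; see the account in \cite[Section~1.1]{LT}. The two cases correspond to their \emph{shift} and \emph{dilation} strategies. In both, branching is kept minimal while the whole population is steered to one point.

Louidor and Tsairi~\cite{LT} studied the same asymptotics when reproduction and motion are dependent. Chen and He~\cite{CH} treated the case $\P(N=1)>0$, as well as steps with Weibull or Gumbel tails, and Zhang~\cite{Zh} treated heavy tails. Recently Zhang and Zhu~\cite{ZZ} proved a full large deviation principle, at polynomial speed, for Weibull steps on a regular tree. For bounded steps and $N\ge2$ we know of no asymptotics more precise than those of the form \eqref{e:LP}. These determine $-\log\P$ only up to a factor $e^{o(\sqrt n)}$ or $e^{o(n)}$.

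For the population size alone more is known. Biggins and Bingham~\cite{BB} found the asymptotics of the logarithms of the tails of $W$, and periodic factors appear there as they will here.

\subsection{New Results}\label{sub:new}
\subsubsection*{Assumptions}
Throughout, $b\ge2$ and $\E e^{\theta N}<\infty$ for some $\theta>0$. Unless stated otherwise the steps are \emph{simple}, that is, $\xi=\pm1$ with equal probabilities. This is the model of \cite{LP}, except that $N$ may also be deterministic.

\medskip
We first describe the periodic factors. For $s\in\R$ and $\bs,\by\in\R^q$, define
\begin{align*}
 \Gamma_1(s)&=-\log\,\inf_{\theta\ge0}\E e^{\theta(M-sW)},\\
 \Gamma_2(\bs,\by)&=-\log\,\inf_{\theta\ge0}\ \max_{i\le q}\ \sup_{y\in y_i+2\Z}\E e^{\theta(2yM-V-(s_i+y^2)W)},
\end{align*}
and, with the integer $K$ added to every coordinate,
\begin{equation}\label{e:Psi}
 \Psi_1(s)=\lim_{K\to\infty}\frac{\Gamma_1(s+K)}{b^{s+K}},\qquad
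 \Psi_2(\bs,\by)=\lim_{K\to\infty}\frac{\Gamma_2(\bs+K,\by+K)}{b^{\min\bs+K}} .
\end{equation}
These functions are determined by the law of $N$. By Proposition~\ref{p:Psi} below they exist, are continuous, and are bounded away from $0$ and $\infty$. Clearly $\Psi_1$ has period $1$, while $\Psi_2$ is invariant under $(\bs,\by)\mapsto(\bs+1,\by+1)$ and has period $2$ in each $y_i$.

Next we describe the exponent. If $\tI<\infty$, let $x_1,\dots,x_q$ be those of the two points $\pm\tI$ at which $u(0,\cdot)=p$, and put $\kappa_i=|u_x(0,x_i)|$. If $\tI=\infty$, let $x_1,\dots,x_q$ be the maximizers of $u(\tJ,\cdot)$, and put $\kappa_i=u_r(\tJ,x_i)$. We call $p$ \emph{regular} for $A$ if the $\kappa_i$ have a common value $\kappa>0$.

Let $A_n$ be obtained from $A$ by replacing each finite endpoint $a$ with $a^{(n)}$, where $\sqrt n\,a^{(n)}-1$ is the largest point of $n+2\Z$ not exceeding $\sqrt n\,a$. The sets $\sqrt nA_n$ and $\sqrt nA$ contain the same points of $n+2\Z$. Let $p$ be regular. If $\tI<\infty$, set
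\begin{equation}\label{e:s1}
 s_{n,i}=\tI\sqrt n-\kappa^{-1}\Big(\sqrt n\big(\nu(A_n-x_i)-p\big)+\tI\,u_r(0,x_i)\Big).
\end{equation}
If $\tI=\infty$, then for large $n$ the equations $u_{A_n}=p$, $\partial_xu_{A_n}=0$ have a unique solution $(r_{n,i},x_{n,i})$ near $(\tJ,x_i)$, and we set
\begin{equation}\label{e:s2}
 s_{n,i}=nr_{n,i}-\frac13+\frac{1-\tJ}{12\kappa}\,u_{xxxx}(\tJ,x_i),\qquad y_{n,i}=\sqrt n\,x_{n,i}.
\end{equation}
In both cases let $t_n=\min_is_{n,i}$.

\begin{theorem}\label{t:exact}
Let $A\in\cA$ be non-empty. All but countably many $p\in(\nu(A),1)$ are regular for $A$. For every regular $p$, as $n\to\infty$,
\begin{equation}\label{e:exact}
 -\log\P\big(\bar Z_n(\sqrt nA)\ge p\big)\sim
 \begin{cases}\Psi_1(t_n)\,b^{t_n}&\text{if }\tI<\infty,\\[2pt]
 \Psi_2(\bs_n,\by_n)\,b^{t_n}&\text{otherwise.}\end{cases}
\end{equation}
In the first case $t_n=\tI\sqrt n+O(1)$, and in the second $t_n=\tJ n+O(\sqrt n)$.
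\end{theorem}

Downward deviations are covered by passing to $A^c$ and $1-p$. Here are two examples. If $A=(a,\infty)$ and $p=\Phi(\alpha)>\nu(A)$, then $p$ is regular and
\[
 t_n=(a^{(n)}+\alpha)\sqrt n-\tfrac12\alpha(a+\alpha)+o(1).
\]
If $A=(a,a']$ and $p=2\Phi(\alpha)-1$ with $\alpha>(a'-a)/2$, then $\tI=\infty$, $q=1$ and $p$ is regular. Writing $m_n$ for the number of points of $n+2\Z$ in $\sqrt nA$, we get
\[
 t_n=n-m_n^2/\alpha^2+(1-\alpha^2)/6 .
\]
As $m_n$ is an integer, $(t_n-\tJ n)/\sqrt n$ has no limit. So in this example \eqref{e:LP} has an oscillating second term of order $\sqrt n$. The periodic factor cannot in general be replaced by a constant either: Proposition~\ref{p:Psi} shows that $\Psi_1$ is non-constant when $N\equiv b$.

At non-regular $p$ we do not obtain an asymptotic equivalent. Our second result gives the order of magnitude there, and it lets the set and the fraction vary with $n$. Given $n\ge1$, $p\in(0,1]$ and $B\subset\R$ with $\nu_n(B)>0$, define for $0\le k\le n$
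\begin{equation}\label{e:h}
 h(k,z)=\nu_{n-k}(B-z)-p,\qquad H(k)=\max\{h(k,z):\nu_k(\{z\})>0\}.
\end{equation}
Then $H$ is non-decreasing and $H(n)=1-p$. Let $\gamma=\max_{l\le n}\beta^{-l}H(l)$ and
\[
 \tau=\min\{k:H(k)\ge0\},\qquad \tau^*=\min\{k:\beta^{-k}H(k)\ge-\gamma\}.
\]

\begin{theorem}\label{t:unif}
Let $\xi$ have any non-degenerate law with finite support in $\Z$. For all $\ell\ge1$ and $\epsilon>0$ there are $c,C>0$ with the following property. If $n\ge1$, $p\in[\epsilon,1-\epsilon]$, and $B$ is a union of at most $\ell$ intervals with $\nu_n(B)>0$, then
\begin{equation}\label{e:unif}
 c\,(b^{\tau^*}-1)\le-\log\P\big(\bar Z_n(B)\ge p\big)\le C\,b^{\tau^*}
\end{equation}
and $0\le\tau-\tau^*\le C\log(\tau+2)$. If the steps are simple and $\beta>2$, then \eqref{e:unif} also holds for $p=1$, uniformly over all $B$ with $\nu_n(B)>0$, and in this case $\tau^*=\tau$.
\end{theorem}

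For simple steps, $B=\sqrt nA$ and a continuity point $p$, the central limit theorem gives $\tau\sim\tI\sqrt n$ or $\tau\sim\tJ n$, and we recover \eqref{e:LP}. Theorem~\ref{t:unif} applies equally at discontinuity points, to moderate deviations $p=p_n\downarrow\nu(A)$, and to sets on any spatial scale.

The time $\tau$ is the first at which the whole population can be gathered at a point from which a fraction $p$ is expected to reach $B$. Thus $b^\tau$ is the order suggested by the shift and dilation strategies. It is not always the true order.

\begin{prop}\label{p:split}
There are sets $B_n$, each a union of two intervals, for which
\[
 -\log\P\big(\bar Z_n(B_n)\ge\tfrac12\big)\asymp b^{\tau}\Big(\frac{\log n}{\sqrt n}\Big)^{\log b/\log\beta}.
\]
\end{prop}

\subsection{Idea of Proof}\label{sub:idea}
The event $\{\bar Z_n(B)\ge p\}$ says that the martingale $\beta^{-k}\sum_{z\in Z_k}h(k,z)$ is non-negative at time $n$. As in \cite{LP}, we bound its probability from below by steering a minimal tree, and from above by a Chernoff bound for the independent subtrees of an intermediate generation. In \cite{LP} that generation is chosen so early that $h$ is negative and of order one. We have to go within a bounded number of generations of the critical time, where $h$ is polynomially small. This is possible because the fluctuations of a subtree are just as small.

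For Theorem~\ref{t:exact} we stop at a generation $j\approx t_n-K$. Near the best positions a rescaling of $h$ converges to $\pm z-s$ in the shift case and to $k-s-(z-y)^2$ in the dilation case. This is how $W$, $M$ and $V$ enter. Each of the $b^j$ subtrees must then make a deviation whose cost is given by $\Gamma_1$ or $\Gamma_2$, and is of order $b^K$. Steering the first $j$ generations costs only $O(1)$ per subtree, so the two bounds match as $K\to\infty$.

For Theorem~\ref{t:unif} there need not be a scaling limit. Its role is taken by a doubling inequality (Lemma~\ref{l:doubling}): since $h(n,\cdot)$ has boundedly many sign changes, $h$ grows at most polynomially from its local size at any point. The optimal strategy \emph{splits} the population. Most particles are released at time $\tau^*$, each with a small expected deficit. A colony descending from one particle is steered somewhat longer, possibly to a distant place, and covers the deficit. Strategies which favor a selected subpopulation, in their case by making it reproduce faster, appear in \cite{LT,CH}.

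\section{Proofs}\label{sec:proofs}
After fixing notation (\ref{sub:not}) and collecting the tools (\ref{sub:prel}), we prove Theorem~\ref{t:exact} in (\ref{sub:pf1}), Theorem~\ref{t:unif} in (\ref{sub:pf2}) and Proposition~\ref{p:split} in (\ref{sub:pf3}).

\subsection{Further notation}\label{sub:not}
Theorem~\ref{t:unif} is unaffected by affine changes of the step. We may therefore always assume that the atoms of $\xi$ are odd integers in $[-R,R]$ whose differences have greatest common divisor $2$. There is then $m_0\ge1$ such that $\nu_{m_0}$ charges two points at distance $2$. For simple steps $R=m_0=1$.

A \emph{site} is a pair $(k,z)$ with $k\ge0$ an integer and $z\in k+2\Z$. It is \emph{reachable} if $\nu_k(\{z\})>0$. A \emph{harmonic function with horizon} $m\le\infty$ is a function $g$ on the reachable sites with $k\le m$ such that $g(k,z)=\E g(k+1,z+\xi)$ for $k<m$. For such $g$ put
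\[
 \|g\|=\sup_{k,z}(4/5)^k|g(k,z)|,\qquad g_{k,z}=g(k+\cdot\,,z+\cdot),\qquad X_k^g=\beta^{-k}\sum_{z\in Z_k}g(k,z).
\]
Then $(X^g_k)$ is a martingale. We denote its terminal value, or its limit, by $X^g$. The branching property reads
\begin{equation}\label{e:branch}
 X^g=\beta^{-k}\sum_{z\in Z_k}X^{g_{k,z}},
\end{equation}
where each summand is computed in its own subtree, so that the summands are independent given $Z_k$. The function $h$ in \eqref{e:h} is defined at all sites with $k\le n$ and has the mean value property there. Moreover $\{\bar Z_n(B)\ge p\}=\{X^h\ge0\}$. We write $\Delta f(z)=f(z+2)-f(z)$, always in the space variable.

Let $e^{-C_0}=\P(N=b)\,\pi_0^b$, where $\pi_0$ is the smallest mass of an atom of $\xi$. A particle has exactly $b$ children, with any prescribed admissible steps, with probability at least $e^{-C_0}$. Numbered constants keep their values, whereas $c,C,C'>0$ may change from line to line.

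\subsection{Preliminaries}\label{sub:prel}
We begin by checking that the quantities in Theorem~\ref{t:exact} are well defined. Note that $u$ is analytic in $x$, smooth in $(r,x)$ and in the endpoints of $A$, and satisfies $u_r=-\frac12u_{xx}$.

\begin{prop}\label{p:reg}
Let $A\in\cA$ be non-empty. For $p\in(\nu(A),1)$, either $\tI\in(0,\infty)$, or else $\tI=\infty$, $\tJ\in(0,1)$ and $u(\tJ,\cdot)$ has maximum $p$, attained at finitely many points. Only countably many $p$ are not regular. If $p$ is regular and $\tI=\infty$, then $(r_{n,i},x_{n,i})$ exists for large $n$ and equals $(\tJ,x_i)+O(n^{-1/2})$.
\end{prop}

\begin{proof}
Let $\phi=u(0,\cdot)$. Since $\phi(0)<p$, we have $\tI>0$. Suppose that $\tI<\infty$, so that $\phi$ is not constant. If $p$ is not regular, then either it is a critical value of $\phi$, or $\phi$ is not even and $p$ is its value at a zero of $\phi(x)-\phi(-x)$. By analyticity there are countably many such values.

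If $\tI=\infty$, then $A$ is bounded, so $u(r,x)\to0$ as $|x|\to\infty$, uniformly in $r$. Hence $\bar u(r)=\max_xu(r,x)$ is continuous, and by analyticity the maximum is attained at finitely many points. As $\bar u(0)<p$ and $\bar u(1-)=1$, we get $\tJ\in(0,1)$ and $\bar u(\tJ)=p$. It is thus enough to exclude countably many values of $\tJ$.

For $r_0<1$ the derivative $u_{rr}$ is bounded on $[0,r_0]\times\R$, so $\bar u(r)+Cr^2$ is convex on $[0,r_0]$. Hence $\bar u$ is differentiable off a countable set. If it is differentiable at $\tJ$, then $\kappa_i=\bar u'(\tJ)$ for all $i$, because $\bar u-u(\cdot,x_i)$ has a minimum there. Also $\kappa_i=-\frac12u_{xx}(\tJ,x_i)\ge0$. If $\kappa_i=0$, let $j\ge3$ be the least positive integer with $\partial_x^ju(\tJ,x_i)\ne0$. Then $(\tJ,x_i)$ is a zero of the map $(\partial_x^{j-2}u,\partial_x^{j-1}u)$ with Jacobian $-\frac12(\partial_x^ju)^2\ne0$. Such zeros are isolated, so there are countably many for each $j$.

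For regular $p$ the map $(u-p,u_x)$ has Jacobian $-2\kappa^2$ at $(\tJ,x_i)$. Since $|a^{(n)}-a|\le n^{-1/2}$, the last claim follows from the implicit function theorem.
\end{proof}

The next three lemmas hold for general steps. The first extends to harmonic functions the uniform exponential moment bound for $\beta^{-k}|Z_k|$ of Athreya~\cite{Ath}.

\begin{lem}\label{l:mgf}
There is $C_1$ such that for every harmonic $g$ with $\|g\|<\infty$ the variable $X^g$ exists, $\E(X^g)^2\le C\|g\|^2$, and
\[
 \log\E e^{\theta X^g}\le\theta g(0,0)+C_1\theta^2\|g\|^2\qquad\text{whenever }|\theta|\,\|g\|\le1/C_1 .
\]
\end{lem}

\begin{proof}
Assume that $\|g\|=1$ and, at first, that the horizon $m$ is finite. The function $\psi(t)=\log\E e^{tN}$ is increasing and equals $\beta t+O(t^2)$ near $0$. So for small $\delta$ and any random variable $U$ with $|U|\le\delta$,
\begin{equation}\label{e:psi}
 \psi(\log\E e^U)\le\beta\,\E U+C'\delta^2 .
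\end{equation}
Let $L_k(z)=\log\E\exp(\theta\beta^{-k}X^{g_{k,z}})$, so that $L_k(z)=\psi(\log\E e^{L_{k+1}(z+\xi)})$. With $\rho=5/(4\beta)$, we claim that
\[
 L_k(z)\le\theta\beta^{-k}g(k,z)+C_1\theta^2\rho^{2k}.
\]
This is clear for $k=m$. Assume it for $k+1$, and let $U$ be the right-hand side evaluated at $(k+1,z+\xi)$. Then $|U|\le2|\theta|\rho^k$. Since $\beta\rho^2\le25/32$, \eqref{e:psi} gives
\[
 L_k(z)\le\theta\beta^{-k}g(k,z)+\big(\tfrac{25}{32}C_1+4C'\big)\theta^2\rho^{2k},
\]
which proves the claim if $C_1$ is large. Taking $k=0$ gives the exponential bound, and $\theta=\pm1/C_1$ then gives the second moment bound. If $m=\infty$, the martingale is therefore bounded in $L^2$, and Fatou's lemma applies.
\end{proof}

\begin{lem}\label{l:smooth}
Let $i\ge0$ and $0\le k\le l\le n$. With $C$ independent of $n$, $B$ and $p$,
\begin{equation}\label{e:smooth}
 \sup_y|\Delta^ih(l,y)|\le C(n-l+1)^{-i/2}\le C\Big(\frac{1+l-k}{n-k+1}\Big)^{i/2}.
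\end{equation}
Moreover, for every site $(k,z)$ and $L\ge R(l-k)$, with maxima over sites $(l,y)$,
\begin{equation}\label{e:avg}
 \max_{|y-z|\le L}|\Delta^ih(l,y)-\Delta^ih(k,z)|\le L\max_{|y-z|\le L}|\Delta^{i+1}h(l,y)| .
\end{equation}
\end{lem}

\begin{proof}
Write $\nu_{m_0}$ as a mixture in which the uniform law on two points at distance $2$ has positive weight. Split $S_m$ into $\lfloor m/m_0\rfloor$ blocks and a remainder, and let $T$ be the binomial number of blocks drawn from that component. Given $T$ and the rest of the sum, $S_m$ is a translate of a simple random walk at time $T$. This law is unimodal, with largest atom at most $C(T+1)^{-1/2}$. Hence
\[
 \|\Delta\nu_m\|_{\ell^1}\le C\,\E(T+1)^{-1/2}\le C'(m+1)^{-1/2}.
\]
Writing $\nu_m$ as a convolution of $i$ factors of nearly equal length gives $\|\Delta^i\nu_m\|_{\ell^1}\le C(m+1)^{-i/2}$, and so the first bound in \eqref{e:smooth}. The second holds because $(n-l+1)(1+l-k)\ge n-k+1$.

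For \eqref{e:avg}, note that $\Delta^ih(k,z)$ is an average of values $\Delta^ih(l,y')$ with $|y'-z|\le L$. Any two such positions are at most $L$ lattice spacings apart.
\end{proof}

In the setting of Theorem~\ref{t:unif} put $D=2\ell$, $d=2Dm_0$ and $d_k=\min(d,n-k)$. We measure the local size of $h$ by
\[
 \sigma(k,z)=\E|h(k+d_k,z+S_{d_k})| .
\]
The proof of the following doubling inequality starts by testing against a polynomial with the same sign changes as $h(n,\cdot)$. This is a classical device from the theory of Chebyshev systems~\cite{KS}.

\begin{lem}\label{l:doubling}
Let $B$ be a union of at most $\ell$ intervals and $p\in[\epsilon,1-\epsilon]$. There is $C$, depending only on $\ell$, $\epsilon$ and the step law, such that for all sites with $k,l\le n$,
\[
 |h(l,y)|\le C\big(1+|l-k|+|y-z|\big)^{3D}\sigma(k,z).
\]
\end{lem}

\begin{proof}
Write $\sigma=\sigma(k,z)$, $m=n-k$ and $f=h(n,z+\cdot)$, so that $\epsilon\le|f|\le1$. If $m\le d$, then $\sigma\ge\epsilon$ and the claim is trivial. Assume $m>d$.

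On $(m+2\Z)\cap[-Rm,Rm]$ the function $f$ changes sign at most $D$ times. Let $y_1,y_2,\dots$ be the midpoints of the pairs of neighbors at which it does. For a suitable choice of sign, $Q(x)=\pm\prod_i(x-y_i)$ satisfies $Qf\ge\epsilon$ on this set. Now
\[
 Q(S_m)=\pm\prod_i\sum_{a=1}^m(\xi_a-y_i/m)
\]
is a sum of at most $m^D$ terms. Each is bounded by $(2R)^D$ and depends on at most $D\le d$ of the steps. By exchangeability each such term $T$ satisfies
\[
 |\E\,Tf(S_m)|\le(2R)^D\,\E\big|\E[f(S_m)\mid\xi_1,\dots,\xi_d]\big|=(2R)^D\sigma .
\]
Therefore $\epsilon\le(2Rm)^D\sigma$. With \eqref{e:smooth}, this gives for $l\ge k$
\begin{equation}\label{e:top}
 \sup_y|\Delta^{2D}h(l,y)|\le C(1+l-k)^D\sigma .
\end{equation}

Put $k'=k+d$. The law of $z+S_d$ charges $2D+1$ consecutive positions $z',z'+2,\dots,z'+4D$, and $|h(k',\cdot)|\le C\sigma$ at each of them. So $|\Delta^ih(k',z')|\le C\sigma$ for $i<2D$. Let $l\ge k'$ and $L=\max\{R(l-k'),|y-z'|\}$, and set $\mu_i=\max_{|y'-z'|\le L}|\Delta^ih(l,y')|$. By \eqref{e:avg}, $\mu_i\le C\sigma+L\mu_{i+1}$ for $i<2D$. Iterating and using \eqref{e:top}, we get
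\[
 |h(l,y)|\le\mu_0\le C(1+L)^{2D}(1+l-k)^D\sigma,
\]
as required. If $l<k'$, apply the case $l=k'$ inside $h(l,y)=\E h(k',y+S_{k'-l})$.
\end{proof}

For the rest of this subsection the steps are simple. A sequence of harmonic functions is \emph{tame} if their horizons tend to infinity and there is $L$ such that each of them, say $g$, has horizon at least $|g(0,0)|/L$ and satisfies
\begin{equation}\label{e:tame}
 g(0,0)\le L,\qquad |g(k,z)-g(0,0)|\le L(1+k)^3\big(1+|g(0,0)|\big)^{1/2}.
\end{equation}

\begin{lem}\label{l:tame}
Let $(g_n)$ be tame, $\theta>0$ and $t\in(0,1)$.
\begin{enumerate}
\item If $g_n(0,0)\to-\infty$, then $\E e^{\theta X^{g_n}}\to0$.
\item If $g_n\to g$ pointwise, then $X^{g_n}\to X^g$ in $L^2$ and $\limsup\E e^{t\theta X^{g_n}}\le(\E e^{\theta X^g})^t$.
\end{enumerate}
\end{lem}

\begin{proof}
For part 1 let $T=-g_n(0,0)$, and let $k$ be the least integer with $\lambda:=\theta T\beta^{-k}\le1/(16C_1)$. Then $k\to\infty$, $k=O(\log T)$ and $\lambda\ge1/(16C_1\beta)$. For large $n$, generation $k$ is within the horizon, and \eqref{e:tame} gives $\|T^{-1}(g_n)_{k,z}+1\|\le\frac12$ at all reachable $(k,z)$. By Lemma~\ref{l:mgf},
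\[
 \log\E\exp\big(\theta\beta^{-k}X^{(g_n)_{k,z}}\big)\le-\lambda/2+4C_1\lambda^2\le-\lambda/4 .
\]
Since $|Z_k|\ge b^k$, \eqref{e:branch} yields $\E e^{\theta X^{g_n}}\le\exp(-\lambda b^k/4)\to0$.

For part 2 let $m$ be the horizon of $g_n$, and regard $f_n=g_n-g$ as having horizon $m$. Pointwise convergence and \eqref{e:tame} imply $\|f_n\|\to0$. As $X^{g_n}=X^g_m+X^{f_n}$, Lemma~\ref{l:mgf} gives convergence in $L^2$. By H\"older's inequality,
\[
 \E e^{t\theta X^{g_n}}\le\big(\E e^{\theta X_m^g}\big)^t\big(\E e^{t\theta X^{f_n}/(1-t)}\big)^{1-t}.
\]
The last factor is at most $1+o(1)$ by Lemma~\ref{l:mgf}, and $\E e^{\theta X^g_m}\le\E e^{\theta X^g}$ by the conditional Jensen inequality.
\end{proof}

For a family $\cG$ of harmonic functions of finite norm, let
\[
 F_\cG(\theta)=\sup_{g\in\cG}\E e^{\theta X^g},\qquad\Gamma(\cG)=-\log\inf_{\theta\ge0}F_\cG(\theta)\ge0 .
\]
Call $\cG$ \emph{proper} if $\P(X^g>0)>0$ for some $g\in\cG$. Then $\Gamma(\cG)<\infty$. A family is proper as soon as some $g\in\cG$ is positive at some reachable site $(k,z)$. Indeed, $Z_k$ is carried by $z$ with positive probability, and then $\E[X^g\mid Z_k]>0$.

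We write $\cG_n\to\cG$ if the following three conditions hold.
\begin{enumerate}
\item[(i)] Every sequence $g_n\in\cG_n$ is tame.
\item[(ii)] Every $g\in\cG$ is the pointwise limit of some sequence $g_n\in\cG_n$.
\item[(iii)] If $g_n\in\cG_n$ and $g_n(0,0)$ is bounded along a subsequence, then a further subsequence converges pointwise to an element of $\cG$.
\end{enumerate}

\begin{lem}\label{l:stab}
If $\cG_n\to\cG$ and $\cG$ is proper, then $\Gamma(\cG_n)\to\Gamma(\cG)$.
\end{lem}

\begin{proof}
By (i) and (iii), any subsequence of any $g_n\in\cG_n$ has a further subsequence to which one part of Lemma~\ref{l:tame} applies. Hence $\limsup F_{\cG_n}(t\theta)\le F_\cG(\theta)^t$ for $\theta>0$ and $t\in(0,1)$. Letting $t\to1$, and recalling that $F_{\cG_n}(0)=1$, we get $\limsup\inf F_{\cG_n}\le\inf F_\cG$.

Conversely, choose $\theta_n\ge0$ with $F_{\cG_n}(\theta_n)\le\inf F_{\cG_n}+1/n\le2$. By properness, (ii) and Lemma~\ref{l:tame}, there are $c>0$ and $g_n\in\cG_n$ with $\P(X^{g_n}>c)>c$ for large $n$. So $(\theta_n)$ is bounded. Along any subsequence with $\theta_n\to\theta$, (ii) and Fatou's lemma give $F_\cG(\theta)\le\liminf F_{\cG_n}(\theta_n)$.
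\end{proof}

The next lemma takes the place of the lower bound in Cram\'er's theorem.

\begin{lem}\label{l:dual}
Let $\cG$ be proper and $\Gamma=\Gamma(\cG)$. There are an integer $k_0\ge0$ and pairs $(g_a,v_a)\in\cG\times\R$, $1\le a\le b^{k_0}$, such that $\sum_av_a>0$ and
\[
 -b^{-k_0}\sum_a\log\P(X^{g_a}>v_a)\le\Gamma+2\log(\Gamma+2)+2 .
\]
\end{lem}

\begin{proof}
Let $\cK\subset\R^2$ be the convex hull of the finite points of the form $(v,-\log\P(X^g>v))$, where $g\in\cG$ and $v\in\R$. Put $w^*=\inf\{w:(v,w)\in\cK,\ v>0\}$, which is finite by properness. The set $\cK$ is disjoint from the open quadrant $\{v>0,\ w<w^*\}$. So there are $\theta,\mu\ge0$, not both zero, with $\theta v-\mu w\le-\mu w^*$ on $\cK$. Since $\cK$ has a point with $v>0$, we have $\mu>0$, and we may take $\mu=1$. Thus
\[
 \P(X^g>v)\le e^{-w^*-\theta v}\qquad(g\in\cG,\ v\in\R).
\]
If $\theta=0$, this forces $w^*=0$. Otherwise $\theta X^g+w^*$ is stochastically dominated by a standard exponential variable, whence $F_\cG(t\theta)\le e^{-tw^*}/(1-t)$ for $t\in(0,1)$. The choice $t=(\Gamma+1)/(\Gamma+2)$ gives $w^*\le\Gamma+1+2\log(\Gamma+2)$. Now take a point of $\cK$ with $v>0$ and $w<w^*+1$, write it as a finite convex combination, and approximate the weights by multiples of $b^{-k_0}$.
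\end{proof}

We now apply these lemmas to $\Gamma_1$ and $\Gamma_2$. It is convenient to allow some, but not all, of the $s_i$ to be $+\infty$. Let
\[
 \cQ(\bs,\by)=\big\{(k,z)\mapsto k-s_i-(z-y)^2:\ s_i<\infty,\ y\in y_i+2\Z\big\}.
\]
This family and the singleton $\{z-s\}$ are proper. By \eqref{e:WMV}, $\Gamma_1(s)=\Gamma(\{z-s\})$ and $\Gamma_2(\bs,\by)=\Gamma(\cQ(\bs,\by))$. The latter identity extends $\Gamma_2$ to the larger parameter set.

\begin{prop}\label{p:Psi}
The limits in \eqref{e:Psi} exist. They are continuous, also at infinite values of the $s_i$, and bounded away from $0$ and $\infty$. If $N\equiv b$, then $\Psi_1$ is not constant.
\end{prop}

\begin{proof}
For a family $\cG$ let $\cG'=\{g_{1,\pm1}:g\in\cG\}$. By \eqref{e:branch} with $k=1$, we have $F_\cG(\beta\theta)\le F_{\cG'}(\theta)^b$ whenever $F_{\cG'}(\theta)\le1$. Giving the root $b$ children with equal steps shows that $F_\cG(\beta\theta)\ge e^{-C_0}F_{\cG'}(\theta)^b$ for all $\theta\ge0$. Hence
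\[
 b\,\Gamma(\cG')\le\Gamma(\cG)\le b\,\Gamma(\cG')+C_0 .
\]
We have $\cQ(\bs,\by)'=\cQ(\bs-1,\by-1)$ and, since $W\ge0$, also $\Gamma(\{z-s\}')=\Gamma_1(s-1)$. So the sequences in \eqref{e:Psi} are non-decreasing, and their increments are $O(b^{-K})$ locally uniformly.

For $g=k-s-(z-y)^2$ we have $g(0,0)=-s-y^2$ and $|g(k,z)-g(0,0)|\le k+k^2+2k|y|$. So any sequence of such functions with $s$ bounded below is tame, and the same is true of the functions $z-s$. It follows that convergence of the parameters implies convergence of the families. By Lemma~\ref{l:stab}, $\Gamma_1$ and $\Gamma_2$ are continuous, and hence so are $\Psi_1$ and $\Psi_2$. By part 1 of Lemma~\ref{l:tame} the numerators in \eqref{e:Psi} tend to infinity, so by monotonicity the limits are positive. By periodicity all their values are taken on a compact set of parameters, which gives the bounds.

Let $N\equiv b$. Then $W=1$ and $L(\theta):=\log\E e^{\theta M}=\sum_{k\ge1}b^k\log\cosh(\theta b^{-k})$. On $(0,\infty)$ the function $\Gamma_1$ is convex and $\Gamma_1'$ is the inverse of $L'(\theta)=\sum_{k\ge1}\tanh(\theta b^{-k})$. Suppose that $\Psi_1$ is constant. Convexity then gives $\Gamma_1'(s)\sim Cb^s$, so $L'(\theta)-\log_b\theta$ converges as $\theta\to\infty$. Hence $G(x)=\lim_K(L'(b^{x+K})-K)$ has constant derivative. But
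\[
 G'(x)=\log b\sum_{k\in\Z}b^{x-k}\cosh^{-2}(b^{x-k}),
\]
and so, with $\omega=2\pi/\log b$,
\[
 \int_0^1G'(x)e^{2\pi\mathrm ix}\,dx=\int_0^\infty y^{\mathrm i\omega}\cosh^{-2}y\,dy .
\]
This classical integral is the product of $2^{1-\mathrm i\omega}(1-2^{1-\mathrm i\omega})$, Euler's gamma function at $1+\mathrm i\omega$, and Riemann's zeta function at $\mathrm i\omega$. None of the three vanishes, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exact}}\label{sub:pf1}
The claims on regularity and on the size of $t_n$ follow from Proposition~\ref{p:reg} and $|a^{(n)}-a|\le n^{-1/2}$. Fix a regular $p$, take $B=\sqrt nA$ in \eqref{e:h}, and write $P_n=\P(X^h\ge0)$.

The local Edgeworth expansion \cite[Chapter VII]{Pet} states that, uniformly in $z\in m+2\Z$ and with $x=z/\sqrt m$,
\[
 \nu_m(\{z\})=\frac2{\sqrt m}\Big(\Phi'(x)-\frac{\Phi^{(5)}(x)}{12m}+\frac{o(1/m)}{1+x^4}\Big).
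\]
Summing by the midpoint rule gives, uniformly in $w\in m+1+2\Z$,
\[
 \P(S_m\le w)=\Big(\Phi-\frac{\Phi''}{6m}-\frac{\Phi^{(4)}}{12m}\Big)\Big(\frac w{\sqrt m}\Big)+o(1/m).
\]
For a site $(k,z)$ the endpoints of $\sqrt nA_n-z$ have this form with $m=n-k$. Writing $u^n=u_{A_n}$ and fixing $r_0\in(\tJ,1)$, we obtain, uniformly over sites with $k\le r_0n$,
\begin{equation}\label{e:edge}
 h(k,z)=\Big(u^n-p-\frac{u^n_{xx}}{6n}-\frac{1-k/n}{12n}\,u^n_{xxxx}\Big)\Big(\frac kn,\frac z{\sqrt n}\Big)+o(1/n).
\end{equation}
On $[0,r_0]\times\R$ each derivative of $u^n$ is bounded and lies within $O(n^{-1/2})$ of the corresponding derivative of $u$.

It suffices to show that every subsequence has a further one along which \eqref{e:exact} holds. Put $k_n=2\lfloor t_n/2\rfloor$. We may assume that $\bs_n-k_n\to\bs\in[0,\infty]^q$, and then $t:=\min\bs\le2$. If $\tI=\infty$, put $z_{n,i}=2\lfloor y_{n,i}/2\rfloor$ and assume also that $y_{n,i}-z_{n,i}\to y_i$. For even $K\ge0$ let $\Gamma^K=\Gamma_1(t+K)$ if $\tI<\infty$, and $\Gamma^K=\Gamma_2(\bs+K,\by)$ otherwise. By Proposition~\ref{p:Psi} and periodicity, the right-hand side of \eqref{e:exact} is asymptotic to $b^{k_n}\lim_Kb^{-K}\Gamma^K$.

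Fix an even $K$ and set $j=k_n-K$. We shall prove that
\begin{equation}\label{e:goal}
 \Gamma^K\le\liminf_n\frac{-\log P_n}{b^j}\le\limsup_n\frac{-\log P_n}{b^j}\le\Gamma^K+2\log(\Gamma^K+2)+2+C_0 .
\end{equation}
Multiplying by $b^{-K}$ and letting $K\to\infty$ then gives the theorem. Below, $c$ and $C$ may depend on $K$.

Let $\delta_n=\kappa/\sqrt n$ if $\tI<\infty$ and $\delta_n=\kappa/n$ otherwise, and define
\[
 \cG_n=\{h_{j,z}/\delta_n:\ z\in2\Z,\ |z|\le j\}.
\]
In each case we first show that $\cG_n\to\cG$ for a proper family $\cG$ with $\Gamma(\cG)=\Gamma^K$. The members of $\cG_n$ have horizon $n-j\ge cn$ and are bounded by $Cn$. By \eqref{e:avg} with $i=0,1$ and \eqref{e:smooth} with $i=2$,
\[
 |h(j+k,z+z')-h(j,z)|\le k|\Delta h(j,z)|+C(1+k)^3/n\qquad(|z'|\le k).
\]
So condition (i) will follow from the bounds
\begin{equation}\label{e:need}
 h(j,z)\le C\delta_n,\qquad|\Delta h(j,z)|\le C\delta_n\big(1+|h(j,z)|/\delta_n\big)^{1/2}\qquad(|z|\le j).
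\end{equation}

\subsubsection{The Case $\tI<\infty$}
Here all $s_i$ are finite and $j=\tI\sqrt n+O(1)$. Since $u(0,\cdot)<p$ on $(-\tI,\tI)$, we have $u_x(0,x_i)=\kappa\sgn x_i$. It follows that $p-u(0,x)\ge c\min_i|x-x_i|$ on $[-\tI,\tI]$, and \eqref{e:edge} gives
\begin{equation}\label{e:glob1}
 h(j,z)/\delta_n\le C-c\min_i|z-x_i\sqrt n|\qquad(|z|\le j).
\end{equation}
Together with \eqref{e:smooth} for first differences, this proves \eqref{e:need}.

For $k=\tI\sqrt n+O(1)$ and $z=x_i\sqrt n+O(1)$, expand \eqref{e:edge} around $(0,x_i)$. By \eqref{e:s1} the result is
\[
 h(k,z)/\delta_n=|z|-s_{n,i}+o(1).
\]
So for each integer $a\ge0$, the member of $\cG_n$ based at $(j-2a)\sgn x_i$ converges pointwise to
\[
 (k,z)\mapsto z\sgn x_i-(s_i+K+2a).
\]
Let $\cG$ be the family of these limits. Then (ii) holds, and (iii) follows from \eqref{e:glob1}. Since $W\ge0$ and $(M,W)$ has the same law as $(-M,W)$, we have $\Gamma(\cG)=\Gamma_1(t+K)$.

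\subsubsection{The Case $\tI=\infty$}
For large $n$ we have $\kappa/2\le u^n_r=-\frac12u^n_{xx}\le2\kappa$ in a fixed small rectangle around each $(\tJ,x_i)$. Suppose that $(j/n,z/\sqrt n)$ lies in the $i$-th rectangle. Move to this point from $(r_{n,i},x_{n,i})$, first in $x$ and then in $r$. Since $j-nr_{n,i}=t_n-s_{n,i}+O(1)$, \eqref{e:edge} gives
\begin{equation}\label{e:glob2}
 h(j,z)/\delta_n\le C-c\big(s_{n,i}-t_n+(z-y_{n,i})^2\big).
\end{equation}
For all other $z\in2\Z$ we have $h(j,z)\le-c$, because $u^n(j/n,\cdot)\to u(\tJ,\cdot)$ uniformly.

Thus $f=C-h(j,\cdot)/\delta_n$ is non-negative on all of $2\Z$, and $|\Delta^2f|\le C'$ by \eqref{e:smooth}. As in Landau's inequality, for integers $m\ge1$ we then have
\[
 0\le f(z\pm2m)\le f(z)\pm m\Delta f(z)+C'm^2 .
\]
Taking $m=\lceil(1+f(z))^{1/2}\rceil$ proves \eqref{e:need}.

For $k=s_{n,i}+O(1)$ and $z=y_{n,i}+O(1)$, expand \eqref{e:edge} around $(r_{n,i},x_{n,i})$. Using $u_{xx}(\tJ,x_i)=-2\kappa$ and \eqref{e:s2}, we find
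\[
 h(k,z)/\delta_n=k-s_{n,i}-(z-y_{n,i})^2+o(1).
\]
So if $s_i<\infty$ and $a\in\Z$, the member of $\cG_n$ based at $z_{n,i}-2a$ converges pointwise to
\[
 (k,z)\mapsto k-(s_i+K)-(z-y_i-2a)^2 .
\]
These limits form the family $\cG=\cQ(\bs+K,\by)$, for which $\Gamma(\cG)=\Gamma^K$. This gives (ii), and (iii) follows from \eqref{e:glob2} and the bound $h(j,z)\le-c$ elsewhere.

\subsubsection{Conclusion}
It remains to prove \eqref{e:goal}. Here and later, ``lower'' and ``upper'' refer to bounds on the probability.

\medskip\noindent\emph{Lower bound.}
If $\tI<\infty$, choose $i$ with $s_i=t$ and apply Lemma~\ref{l:dual} to the single function $z\sgn x_i-(t+K)$. If $\tI=\infty$, apply it to $\cG$. In both cases $\Gamma=\Gamma^K$ in the lemma. Each resulting $g_a$ is the pointwise limit of functions $g_{n,a}\in\cG_n$, based at positions $w_{n,a}$. Let
\[
 \zeta=b^{j-k_0}\sum_a\delta_{w_{n,a}},
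\]
where $\delta_w$ is the unit mass at $w$. This measure can be produced in generation $j$ by a $b$-ary tree. Indeed, in the first case all $w_{n,a}$ equal $j\sgn x_i$. In the second they are even and $O(\sqrt n)=o(j)$, so all descendants of the $a$-th particle of generation $k_0$ can be sent to $w_{n,a}$. Hence $\P(Z_j=\zeta)\ge e^{-C_0b^j}$. Since $\sum_av_a>0$, \eqref{e:branch} gives
\[
 P_n\ge e^{-C_0b^j}\prod_a\P\big(X^{g_{n,a}}>v_a\big)^{b^{j-k_0}} .
\]
By Lemma~\ref{l:tame}, $\liminf\P(X^{g_{n,a}}>v_a)\ge\P(X^{g_a}>v_a)$. The last inequality in \eqref{e:goal} follows.

\medskip\noindent\emph{Upper bound.}
If $\theta\ge0$ and $F_{\cG_n}(\theta)\le1$, then \eqref{e:branch} and $|Z_j|\ge b^j$ give
\[
 P_n\le\E\exp(\theta\beta^jX^h/\delta_n)\le\E\big[F_{\cG_n}(\theta)^{|Z_j|}\big]\le F_{\cG_n}(\theta)^{b^j}.
\]
So $-\log P_n\ge b^j\,\Gamma(\cG_n)$, and $\Gamma(\cG_n)\to\Gamma^K$ by Lemma~\ref{l:stab}. \qed

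\subsection{Proof of Theorem~\ref{t:unif}}\label{sub:pf2}
\subsubsection{The Case $p\in[\epsilon,1-\epsilon]$}
Here $\gamma>0$. For a reachable site put
\[
 X(k,z)=\beta^{-k}X^{h_{k,z}},\qquad v(k,z)=\beta^{-k}h(k,z),\qquad w(k,z)=\beta^{-k}\sigma(k,z).
\]
Thus $X(k,z)$ is the contribution to $X^h$ of a particle at $(k,z)$. Its mean is $v(k,z)$, and $\gamma=\max v$. We claim that for some $C_2$, at every reachable site,
\begin{gather}
 \E X^2\le C_2w^2,\qquad\log\E e^{\theta X}\le\theta v+C_2\theta^2w^2\quad\text{if }|\theta|w\le1/C_2,\label{e:a}\\
 |v(k,z)|\le C_2\,w(k+1,z')\quad\text{if $k<n$ and $z'-z$ is a possible step},\label{e:b}\\
 w\le-v+C_2\gamma .\label{e:c}
\end{gather}
Lemma~\ref{l:doubling} gives \eqref{e:b} and also $\|h_{k,z}\|\le C\sigma(k,z)$, so \eqref{e:a} follows from Lemma~\ref{l:mgf}. For \eqref{e:c}, use $|h|=-h+2h^+$ to get $\sigma(k,z)\le-h(k,z)+2\beta^{k+d}\gamma$.

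\medskip\noindent\emph{Lower bound.}
Let $k=\tau^*$ and choose reachable sites with $v(k,z)\ge-\gamma$ and $v(l,y)=\gamma$. Then $k\le\tau\le l$. By \eqref{e:c}, both $w(k,z)$ and $w(l,y)$ are at most $C\gamma$. Lemma~\ref{l:doubling} gives $\beta^l\gamma=h(l,y)\le C(1+l)^{3D}\beta^k\gamma$. As $1+l\le(1+k)(1+l-k)$, this implies
\begin{equation}\label{e:lk}
 l-k\le C\log(k+2),
\end{equation}
which proves the claim on $\tau-\tau^*$. By \eqref{e:a} and the Paley--Zygmund inequality,
\begin{equation}\label{e:PZ}
 \P\big(X(l,y)\ge\gamma/2\big)\ge c .
\end{equation}
By Lemmas~\ref{l:mgf} and~\ref{l:doubling}, for every reachable $(k,z')$,
\begin{equation}\label{e:L1}
 \E|X(k,z')|\le C(1+|z'-z|)^{3D}\gamma .
\end{equation}

Let $K$ be a large constant integer and $j=(l-k-K)^+$. By \eqref{e:lk} we may assume that $j\le k$. Fix admissible steps $e_1,\dots,e_k$ with sum $z$ and $e'_1,\dots,e'_l$ with sum $y$, and fix a vertex $o$ in generation $j$ of the $b$-ary tree. Call $o$ and its descendants the \emph{colony}. Consider the following event.
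\begin{itemize}
\item Colony particles have $b$ children in generations below $l$, and all other particles have $b$ children in generations below $k$.
\item Each of these children, if born in generation $i$, takes the step $e'_i$ if it is in the colony or is an ancestor of $o$, and the step $e_i$ otherwise.
\end{itemize}
At most $2b^{k+K}$ parents are constrained, so the event has probability at least $\exp(-2C_0b^{k+K})$. Given the event, $X^h$ is a sum of independent contributions: those of the $b^{l-j}\le b^{k+K}$ colony particles at $(l,y)$, and those of the particles of generation $k$ outside the colony. Let $Y$ be the sum of the latter.

For $0\le i<j$, at most $b^{k-i}$ particles of generation $k$ have their last common ancestor with $o$ in generation $i$. They lie within $2Ri$ of $z$. By \eqref{e:L1},
\[
 \E|Y|\le C\gamma\sum_{i\ge0}b^{k-i}(1+i)^{3D}\le C_3\,b^k\gamma,
\]
with $C_3$ independent of $K$. So $Y\ge-2C_3b^k\gamma$ with probability at least $\frac12$. By \eqref{e:PZ}, the colony contributes at least $b^{l-j}\gamma/2$ with probability at least $c^{\,b^{k+K}}$. If $j=0$, then $Y=0$. If $j>0$, then $l-j=k+K$. Hence, once $b^K\ge4C_3$, these two events together force $X^h\ge0$. We conclude that $\P(X^h\ge0)\ge\exp(-Cb^{\tau^*})$.

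\medskip\noindent\emph{Upper bound.}
Let $\theta=2\eta/\gamma$, with $\eta>0$ a small constant. We show by backward induction on $k$ that at every reachable site
\begin{equation}\label{e:ind}
 v(k,z)\le-\gamma\quad\Longrightarrow\quad\E e^{\theta X(k,z)}\le e^{-\eta}.
\end{equation}
For $k=n$ we have $X=v$, and this is clear. Let $k<n$, and suppose first that $-v(k,z)\ge C_2(1+C_2)\gamma$. By \eqref{e:c} and \eqref{e:b}, each possible position $z'$ of a child satisfies
\[
 -v(k+1,z')\ge w(k+1,z')-C_2\gamma\ge\gamma .
\]
The induction hypothesis then gives $\E e^{\theta X(k,z)}\le\E e^{-\eta N}\le e^{-\eta}$. Otherwise $w(k,z)\le C_2(2+C_2)\gamma$ by \eqref{e:c}. For small $\eta$, \eqref{e:a} then gives $\log\E e^{\theta X(k,z)}\le-2\eta+C\eta^2\le-\eta$. This proves \eqref{e:ind}.

If $\tau^*=0$, the first inequality in \eqref{e:unif} is trivial. Otherwise $v<-\gamma$ at every reachable site of generation $\tau^*-1$, and \eqref{e:branch} gives
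\[
 \P(X^h\ge0)\le\E e^{\theta X^h}\le\E e^{-\eta|Z_{\tau^*-1}|}\le\exp(-\eta b^{\tau^*-1}).
\]

\subsubsection{The Case $p=1$}
Now $H\le0=H(n)$, so $\gamma=0$ and $\tau^*=\tau$. There is a reachable site in generation $\tau$ from which every path ends in $B$. Steering a $b$-ary tree to it has probability at least $e^{-C_0b^\tau}$.

Conversely, let $\tau\ge1$. From each reachable site of generation $\tau-1$ some path ends outside $B$. The descendants which follow that path form a Galton--Watson process with mean $\beta/2>1$, which survives with some probability $c>0$. So $\P(\bar Z_n(B)=1)\le(1-c)^{b^{\tau-1}}$. \qed

\subsection{Proof of Proposition~\ref{p:split}}\label{sub:pf3}
Take $p=\frac12$ and $A=(-a,a]$ with $0<\nu(A)<\frac12$. Then $\tI=\infty$ and $p$ is regular. With $t_n=\tJ n+O(\sqrt n)$ as in Theorem~\ref{t:exact}, set
\[
 B_n=\sqrt nA\cup(t_n,\infty).
\]
Let $H$, $H_1$ and $H_2$ be the functions in \eqref{e:h} for $B_n$, $\sqrt nA$ and $(t_n,\infty)$ respectively. Every point is at distance at least $cn$ from one of the two intervals. By Hoeffding's inequality, $H=\max(H_1,H_2)+O(e^{-cn})$.

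Write $k=t_n+i$ with $|i|\le(\log n)^2$. For every $r$ the function $u^n(r,\cdot)$ is largest at the center of $A_n$, and moving to the nearest site changes it by $O(1/n)$ at $r=k/n$. So \eqref{e:edge} gives $H_1(k)=(\kappa i+O(1))/n$. By the Berry--Esseen theorem,
\[
 H_2(k)=\P(S_{n-k}>-i)-\tfrac12=\frac{i+O(1)}{\sqrt{2\pi(1-\tJ)n}} .
\]
Therefore $H(k)\asymp i/\sqrt n$ for $C\le i\le(\log n)^2$, and $-H(k)\asymp|i|/n$ for $-(\log n)^2\le i\le-C$. Since $H$ is non-decreasing and at most $1$, it follows that $\tau=t_n+O(1)$ and $\gamma\asymp\beta^{-\tau}n^{-1/2}$.

The sequence $\beta^{-k}H(k)$ increases as long as it is negative. So, by the definition of $\tau^*$, the difference $m=\tau-\tau^*$ satisfies $m\beta^m\asymp\sqrt n$. That is, $\beta^m\asymp\sqrt n/\log n$, and Theorem~\ref{t:unif} gives the result. \qed

\end{document}
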